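\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\T}{\mathbf T}
\newcommand{\V}{\mathbf V}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Sone}{\mathbf S^1}
\newcommand{\vol}{\operatorname{vol}}

\title{Volume Maxima and the Solvability of the Generalized Thurston Equation on Triangulated 3-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Luo showed that a maximum of the volume of circle-valued angle structures yields either a solution to Thurston's gluing equation up to signs, or a special solution to Haken's normal surface equation. We prove that the first alternative always holds. Hence the generalized Thurston equation has a solution on every triangulated closed oriented pseudo 3-manifold. The mod 2 homology class of the signs can be prescribed. Luo conjectured that on minimal triangulations the signs can be removed when all maxima are smooth. One counterexample was known, a two-tetrahedron triangulation of $L(3,1)$ with a null-homotopic edge. We give infinitely many, all 0-efficient triangulations of aspherical manifolds with essential edges.
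\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The statement of the main theorem}

Let $(M,\T)$ be a triangulated closed oriented pseudo 3-manifold, assumed connected throughout. Thurston's equation asks for shapes of ideal hyperbolic tetrahedra, in $\C-\{0,1\}$, whose product around each edge is $1$. The \emph{generalized Thurston equation} allows each product to be $\pm1$.

In \cite{Lu1}, Luo studied these equations by maximizing a volume function $\V$ on the compact non-empty space $SAS(\T)$ of $\Sone$-angle structures. His main theorem is a dichotomy. A smooth maximum gives a solution to the generalized Thurston equation. A non-smooth maximum gives a \emph{2-quad-type solution} to Haken's equation, that is, a real solution with one or two non-zero quadrilateral coordinates. Combined with a theorem of Futer and Gu\'eritaud, the second case gives a \emph{cluster}: a tetrahedron each of whose three quadrilaterals has a non-zero coordinate in some 2-quad-type solution. Thus $\T$ has a generalized solution or a cluster \cite[Theorem 1.2]{Lu2}. Luo and Tillmann \cite{LT} showed that a cluster in a minimal triangulation restricts the topology of $M$.

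We show that no alternative is needed. Write $\vol(z)$ for the sum of the signed volumes of the ideal tetrahedra with shapes $z$.

\begin{theorem}\label{main}
Let $(M,\T)$ be a triangulated closed oriented pseudo 3-manifold, and let $p$ be any maximum point of $\V:SAS(\T)\to\R$, smooth or not.

(a) The point $p$ produces a solution $z$ to the generalized Thurston equation with $\vol(z)=\V(p)$. In particular, this equation always has a solution.

(b) If $p$ is not smooth in a tetrahedron $\sigma$, then for each quadrilateral $q\subset\sigma$ there is a 2-quad-type solution $y$ with non-negative integer coordinates and $y(q)>0$.
\end{theorem}

The new information in (b) is non-negativity. It implies that $y$ is an embedded normal surface unless it uses two quadrilateral types in the same tetrahedron.

\subsection{The signs in Thurston's gluing equation}

For a solution $z$ to the generalized equation, let $\Gamma(z)$ be the sum of the edges at which the product is $-1$. It is a 1-cycle mod 2 (see \S\ref{signs}), and $z$ solves Thurston's equation exactly when $\Gamma(z)=0$.

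\begin{theorem}\label{signthm}
Let $(M,\T)$ be a triangulated closed oriented pseudo 3-manifold.

(a) Every class in $H_1(M;\Z_2)$ equals $[\Gamma(z)]$ for some solution $z$ to the generalized Thurston equation. So there are at least $|H_1(M;\Z_2)|$ solutions.

(b) The maximum of $\V$ on $SAS(\T)$ is the largest value of $\vol(z)$ among the solutions with $[\Gamma(z)]=0$.

(c) There is a two-fold cover of $M$, possibly disconnected and branched only over the 1-skeleton, on which the lift of $\T$ supports a solution to Thurston's equation.
\end{theorem}

It remains to ask whether $\Gamma(z)$ itself can be made zero. A null-homotopic edge loop in a closed 3-manifold prevents this, by Segerman--Tillmann \cite{ST}. Luo conjectured that a minimal triangulation of a closed irreducible orientable 3-manifold supports a solution to Thurston's equation if all maxima of $\V$ are smooth \cite[Conjecture 1]{Lu1}, or if it has no cluster \cite[Conjecture 2]{Lu1}.

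Guo \cite{Guo} recently observed that both statements fail for a two-tetrahedron triangulation of $L(3,1)$ with a null-homotopic edge. That manifold is exceptional: by Jaco--Rubinstein \cite[Theorem 6.1]{JR}, it and $\R P^3$ are the only closed irreducible orientable 3-manifolds with a minimal triangulation that is not 0-efficient. One might therefore hope to save the conjectures by excluding finitely many manifolds, or by assuming 0-efficiency or essential edges. None of these suffices.

\begin{theorem}\label{examples}
For every even $r\ge14$, the aspherical Seifert fibered space
$$M_r=S^2((1,-1),(4,3),(6,1),(r,1))$$
has a one-vertex triangulation $\T_r$ with $r+7$ tetrahedra such that

(a) $\T_r$ is minimal and 0-efficient, and all its edges are homotopically essential;

(b) $\T_r$ supports no solution to Thurston's equation;

(c) $\T_r$ has no cluster, and every maximum point of $\V$ is smooth.
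\end{theorem}

\subsection{Remarks}

The first variation of the volume and the shapes of the smooth tetrahedra come from \cite{Lu1}, where the smooth case is attributed to Casson and Rivin. Lemma \ref{flatten} is the theorem of Futer and Gu\'eritaud \cite[Theorem 4.4]{Lu2}. We prove these facts again in the form we need. The new step is to give shapes to the flat tetrahedra. Differentiating the first variation identity shows that the coordinates of a generic tangent vector can replace the vanishing sines of the angles.

The triangulations $\T_r$ are augmented solid tori in the sense of Burton \cite{Bu}. Their minimality rests on the complexity bound of Jaco, Rubinstein, Spreer and Tillmann \cite{JRST}, who applied it to a similar family.

We fix notation in \S2, prove Theorems \ref{main} and \ref{signthm} in \S3, and prove Theorem \ref{examples} in \S4. What remains open is stated in \S5. Statement numbers for \cite{Lu1} refer to the arXiv text.

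\section{Normal surfaces and angle structures}

\subsection{The Neumann--Zagier form and Haken's equation}

The space $M$ is obtained from finitely many oriented tetrahedra by orientation-reversing affine face pairings. Let $E$ be the set of edges and $\Box$ the set of normal quadrilateral types. A quadrilateral $q$ \emph{faces} the two edges of its tetrahedron that it does not meet. Let $i(q,e)\in\{0,1,2\}$ be the number of these that are identified to $e\in E$. The orientation orders the quadrilaterals of each tetrahedron cyclically, and we write $q\to q'\to q''\to q$.

Give $\R^\Box$ the standard inner product. Put $i_e=i(\cdot,e)\in\R^\Box$. Let $1_Y$ be the indicator function of $Y\subset\Box$, and $1_\sigma$ that of the three quadrilaterals in a tetrahedron $\sigma$. The space $TAS$ of \emph{tangential angle structures} is the orthogonal complement of all the vectors $i_e$ and $1_\sigma$. Define a skew-symmetric operator $J$ on $\R^\Box$ by
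$$(Jy)(q)=y(q')-y(q'').$$

\begin{proposition}[Neumann--Zagier \cite{NZ}; see {\cite[Proposition 3.1]{Lu1}}]
For all $e,f\in E$, we have $(Ji_e,i_f)=0$.
\end{proposition}

Since $J1_\sigma=0$, and $TAS^\perp$ is spanned by the $i_e$ and $1_\sigma$, it follows that
\begin{equation}\label{NZ}
J(TAS^\perp)\subset TAS,\qquad\text{and in particular } Ji_e\in TAS.
\end{equation}

Haken's equation is a homogeneous linear system with integer coefficients in the triangle and quadrilateral coordinates. We use only the following description of its real solutions, due to Tollefson, Kang--Rubinstein and Tillmann.

\begin{theorem}[{\cite[Theorem 2.2]{Lu1}}]\label{haken}
A vector in $\R^\Box$ is the quadrilateral part of a solution to Haken's equation if and only if it lies in $TAS^\perp$.
\end{theorem}

\subsection{$\Sone$-angle structures, shapes and volume}

Given $k:E\to\Sone$, let $SAS(\T,k)$ be the compact set of all $x:\Box\to\Sone$ with
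$$\prod_{q\subset\sigma}x(q)=-1\ \text{ for all }\sigma,\qquad \prod_{q}x(q)^{i(q,e)}=k(e)\ \text{ for all }e.$$
We write $SAS(\T)$ when $k\equiv1$. If $x\in SAS(\T,k)$ and $b\in TAS$, then $xe^{\sqrt{-1}\,tb}\in SAS(\T,k)$ for all real $t$.

\begin{proposition}[{\cite[Lemma 2.5, Proposition 2.6]{Lu1}}]\label{exist}
The set $SAS(\T,k)$ is non-empty if and only if $\prod_{e\in E}k(e)=1$ and, for each vertex $v$, the product of $k$ over the ends of edges at $v$ is $1$.
\end{proposition}

The Lobachevsky function $\Lambda(t)=-\int_0^t\ln|2\sin u|\,du$ is continuous, odd and $\pi$-periodic. The volume is $\V(x)=\sum_q\Lambda(\arg x(q))$.

In each tetrahedron, $x$ takes a value $\pm1$ on zero, one or three quadrilaterals. We call the tetrahedron \emph{smooth}, \emph{partially flat} or \emph{flat} for $x$ accordingly. The point $x$ is smooth if all tetrahedra are. Flat and partially flat tetrahedra contribute zero to $\V(x)$.

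A \emph{shape assignment} is a map $z:\Box\to\C-\{0,1\}$ with
\begin{equation}\label{shape}
z(q')(1-z(q))=1\quad\text{for all }q.
\end{equation}
It satisfies $\prod_{q\subset\sigma}z(q)=-1$, and its volume is $\vol(z)=\sum_q\Lambda(\arg z(q))$. The \emph{generalized Thurston equation with curvature $k$} is
\begin{equation}\label{gen}
\prod_q z(q)^{i(q,e)}=\pm k(e)\quad\text{for all }e\in E,
\end{equation}
where the sign may depend on $e$.

\section{Volume optimization and the generalized Thurston equation}

Theorem \ref{main} is the case $k\equiv1$ of the following result.

\begin{theorem}\label{general}
Let $p$ be a maximum point of $\V$ on $SAS(\T,k)$.

(a) There are a maximum point $p^*\in SAS(\T,k)$ and a shape assignment $z$ solving (\ref{gen}) such that $z(q)/|z(q)|=\pm p^*(q)$ for all $q$. The point $p^*$ agrees with $p$ on the tetrahedra that are smooth for $p$, and all other tetrahedra are flat for $p^*$. In particular, $\vol(z)=\V(p)$.

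(b) If $q$ lies in a tetrahedron that is not smooth for $p$, there is a 2-quad-type solution $y$ with non-negative integer coordinates and $y(q)>0$.
\end{theorem}

\subsection{The first variation of the volume}

We use the convention $0\ln0=0$.

\begin{lemma}\label{variation}
Let $p$ be a maximum point, $\theta(q)=\arg p(q)$, and $Y=\{q\mid p(q)=\pm1\}$. Then the functions
$$A(b)=\sum_{q\in Y}b(q),\qquad B(b)=\sum_{q\in Y}b(q)\ln|b(q)|+\sum_{q\notin Y}b(q)\ln|\sin\theta(q)|$$
vanish identically on $TAS$.
\end{lemma}

\begin{proof}
As $t\to0$, we have
\begin{align*}
\Lambda(\theta+t)&=-t\ln|t|+(1-\ln2)t+O(t^3)&&\text{if }\theta\in\pi\Z,\\
\Lambda(\theta+t)&=\Lambda(\theta)-t\ln|2\sin\theta|+O(t^2)&&\text{if }\theta\notin\pi\Z.
\end{align*}
For $b\in TAS$ the terms with $\ln2$ cancel, because $\sum_qb(q)=0$. Therefore
$$\V(pe^{\sqrt{-1}\,tb})-\V(p)=-A(b)\,t\ln|t|+(A(b)-B(b))\,t+O(t^2).$$
The left side is non-positive for both signs of $t$. This forces first $A(b)=0$ and then $B(b)=0$.
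\end{proof}

\subsection{Partially flat tetrahedra}

\begin{lemma}[Futer--Gu\'eritaud]\label{flatten}
Given a maximum point $p$, there is a maximum point $p^*$ which agrees with $p$ on the tetrahedra that are smooth for $p$, and for which all other tetrahedra are flat.
\end{lemma}

\begin{proof}
The identity $A=0$ says that $1_Y\in TAS^\perp$. So $u=J1_Y\in TAS$ by (\ref{NZ}). The vector $u$ vanishes on the smooth and the flat tetrahedra. On a partially flat tetrahedron with $q\in Y$, its values at $q,q',q''$ are $0,-1,1$.

Hence along the path $pe^{\sqrt{-1}\,tu}$ the smooth and the flat tetrahedra do not change, and each of the others keeps a value $\pm1$. The volume is therefore constant. For a suitable $t$, a given partially flat tetrahedron becomes flat. We obtain a maximum point with fewer partially flat tetrahedra, and conclude by induction.
\end{proof}

\subsection{A proof of Theorem \ref{general}(a)}

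Take $p^*$ from Lemma \ref{flatten}, and let $\theta$ and $Y$ now refer to $p^*$. Then $Y$ consists of the quadrilaterals in the flat tetrahedra.

Call $q$ \emph{rigid} if $b(q)=0$ for all $b\in TAS$, and let $Y_0$ be the set of non-rigid elements of $Y$. Call $b_0\in TAS$ \emph{generic} if $b_0(q)\ne0$ for all $q\in Y_0$. Generic vectors exist, since only finitely many proper subspaces are excluded.

The rigid terms of $B$ vanish on $TAS$, and the other terms are differentiable at a generic $b_0$. Differentiate the identity $B=0$ at $b_0$ in a direction $b\in TAS$. Since $\sum_{q\in Y_0}b(q)=A(b)=0$, we obtain
\begin{equation}\label{key}
\sum_{q\in Y_0}b(q)\ln|b_0(q)|+\sum_{q\notin Y}b(q)\ln|\sin\theta(q)|=0\qquad\text{for all }b\in TAS.
\end{equation}

Fix a generic $b_0$, and define $\ell:\Box\to\R-\{0\}$ on each tetrahedron $\sigma$ as follows.
\begin{enumerate}
\item[(i)] If $\sigma$ is smooth, put $\ell(q)=\sin\theta(q)$.
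\item[(ii)] If $\sigma$ is flat and has no rigid quadrilateral, put $\ell(q)=b_0(q)$.
\item[(iii)] If $\sigma$ is flat and has a rigid quadrilateral, choose one such $q$, and put $\ell(q)=-2$ and $\ell(q')=\ell(q'')=1$.
\end{enumerate}
In case (iii), every $b\in TAS$ has $b(q)=0$ and $b(q'')=-b(q')$. In particular $|b_0(q')|=|b_0(q'')|$. So $\sigma$ contributes zero both to (\ref{key}) and to $(b,\ln|\ell|)$. Thus (\ref{key}) says that
\begin{equation}\label{perp}
\ln|\ell|\in TAS^\perp.
\end{equation}

Now set
$$z(q)=\frac{\ell(q')}{\ell(q'')}\,p^*(q)\quad\text{if }q\notin Y,\qquad\quad z(q)=-\frac{\ell(q')}{\ell(q'')}\quad\text{if }q\in Y.$$
We check (\ref{shape}). In a flat tetrahedron $\ell(q)+\ell(q')+\ell(q'')=0$, so
$$1-z(q)=-\frac{\ell(q)}{\ell(q'')}=\frac1{z(q')}.$$
In a smooth tetrahedron $\sin\theta(q'')=\sin(\theta(q)+\theta(q'))$, so
$$1-z(q)=\frac{\sin\theta(q)}{\sin\theta(q'')}\,e^{-\sqrt{-1}\,\theta(q')}=\frac1{z(q')}.$$
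Hence $z$ is a shape assignment.

By construction $\ln|z|=J\ln|\ell|$. From (\ref{NZ}) and (\ref{perp}) we get, for every edge $e$,
$$\ln\prod_q|z(q)|^{i(q,e)}=(i_e,J\ln|\ell|)=-(Ji_e,\ln|\ell|)=0.$$
Also $z(q)/|z(q)|=\pm p^*(q)$ for every $q$, and $p^*\in SAS(\T,k)$. Together these give (\ref{gen}). Finally, $\vol(z)=\V(p^*)=\V(p)$ because $\Lambda$ has period $\pi$. \qed

\subsection{A proof of Theorem \ref{general}(b)}

The given quadrilateral $q$ lies in $Y$. We first find a non-negative rational vector $y\in TAS^\perp$ with $y(q)>0$ and at most two non-zero coordinates. If $q$ is rigid, take $y=1_{\{q\}}$.

Otherwise, let $P$ be the set of $s\in Y_0$ for which there is a number $\lambda_s$ with $b(s)=\lambda_sb(q)$ for all $b\in TAS$. The $\lambda_s$ are non-zero, and they are rational because $TAS$ is defined over $\mathbf Q$. Choose $b,b_1\in TAS$ with $b(q)=1$, $b_1(q)=0$, and $b_1(s)\neq0$ for all $s\in Y_0-P$. This is possible since the linear functions defined by these $s$ are not proportional to the one defined by $q$.

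For small $t>0$ the vector $b_0=b_1+tb$ is generic, and (\ref{key}) becomes
$$\Big(\sum_{s\in P}\lambda_s\Big)\ln t+O(1)=0\qquad(t\to0).$$
Hence $\sum_{s\in P}\lambda_s=0$. Since $\lambda_q=1$, some $\lambda_s$ is negative. Take $y=1_{\{q\}}-\lambda_s^{-1}1_{\{s\}}$.

By Theorem \ref{haken}, $y$ extends to a solution of Haken's equation, and the extension can be taken rational. Clear denominators, and add copies of the vertex links until all triangle coordinates are non-negative. \qed

\subsection{A proof of Theorem \ref{signthm}}\label{signs}

We identify a function $\varepsilon:E\to\{\pm1\}$ with the mod 2 chain of edges on which it is $-1$. Call a chain \emph{even} if it has an even number of edges. Proposition \ref{exist} says that $SAS(\T,\varepsilon)\ne\emptyset$ exactly when $\varepsilon$ is an even cycle. A solution $z$ to the generalized equation has $z/|z|\in SAS(\T,\Gamma(z))$, so $\Gamma(z)$ is an even cycle. The boundary of a triangle is an odd cycle.

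Suppose we change the sign of $x\in SAS(\T,\varepsilon)$ on two quadrilaterals of one tetrahedron. Call this a \emph{move}. It preserves $\V$. It changes $\varepsilon$ by the four edges facing those quadrilaterals, that is, by the boundary of the sum of two faces of the tetrahedron. Any two faces of a tetrahedron arise in this way.

(a) Represent the given class by a cycle $\varepsilon$. After adding the boundary of a triangle if necessary, we may assume that $\varepsilon$ is even. Apply Theorem \ref{general} to a maximum point in $SAS(\T,\varepsilon)$. The resulting $z$ has all edge products equal to $\pm1$. The functions $z/|z|$ and $p^*$ agree up to signs, and both have product $-1$ in each tetrahedron. So they differ by moves, and $[\Gamma(z)]=[\varepsilon]$.

(b) Taking $\varepsilon$ to be the zero chain in (a) gives a solution with $[\Gamma(z)]=0$ and $\vol(z)=\max\V$. Conversely, let $z$ be any solution with $[\Gamma(z)]=0$. Since $\Gamma(z)$ is even, it bounds an even number of triangles. Any two triangles are joined by a sequence of triangles in which consecutive ones lie in a common tetrahedron. So a sequence of moves takes $z/|z|$ into $SAS(\T)$, and $\vol(z)\le\max\V$.

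(c) Take a solution $z$ with $\Gamma(z)=\partial F$, where $F$ is a set of triangles. Take two copies of each tetrahedron, both with the shape given by $z$. Lift the face pairings so that the two copies are interchanged exactly across the triangles in $F$. An edge outside $\Gamma(z)$ has two lifts, each with product $1$. An edge in $\Gamma(z)$ has one lift, with product $(-1)^2=1$. \qed

\section{Minimal triangulations without solutions to Thurston's equation}

Fix an even $r\ge14$, and put $(\alpha_1,\alpha_2,\alpha_3)=(4,6,r)$ and $(\beta_1,\beta_2,\beta_3)=(3,1,1)$.

\subsection{The triangulations}

Let $\Delta$ be a triangle with corners indexed by $\Z/3$. In $\Delta\times\R$, let $v_j$ be the point at height $j/3$ over the corner $j$ mod $3$. The tetrahedra $[v_j,v_{j+1},v_{j+2},v_{j+3}]$ triangulate $\Delta\times\R$. They descend to a triangulation of $\Delta\times(\R/\Z)$ with three tetrahedra $\sigma_1,\sigma_2,\sigma_3$.

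Identify the three vertical edges, all oriented upward, to one edge $h$. Let $c_j$ be the edge from $v_j$ to $v_{j+1}$, and $n_j$ the edge from $v_{j+3}$ to $v_{j+1}$, with indices mod 3. The three boundary annuli become one-vertex tori. The $j$-th torus has edges $h,c_j,n_j$, with $n_j=c_j-h$ in its homology. The pairs of opposite edges of $\sigma_j$ are
\begin{equation}\label{prism}
\{c_j,c_{j+2}\},\qquad\{n_j,n_{j+2}\},\qquad\{h,c_{j+1}\}.
\end{equation}

For $\alpha\ge3$, let $L_\alpha$ be the standard layered solid torus of type $(1,\alpha-1,\alpha)$; see \cite{JR2}. It has one vertex, $\alpha-2$ tetrahedra, and $\alpha$ edges $d_1,\dots,d_\alpha$, where $d_w$ is homotopic to $w$ times the core. The boundary edges are $d_1,d_{\alpha-1},d_\alpha$, and the meridian is $\alpha d_1-d_\alpha$. For $1\le w\le\alpha-2$, the pairs of opposite edges of the $w$-th tetrahedron are
\begin{equation}\label{lst}
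\{d_1,d_1\},\qquad\{d_{w+1},d_{w+1}\},\qquad\{d_w,d_{w+2}\}.
\end{equation}

Glue $L_{\alpha_j}$ simplicially to the $j$-th torus so that $d_{\alpha_j}=h$, and so that $d_1=-n_1$ for $j=1$ and $d_1=c_j$ for $j=2,3$. The meridian becomes $\pm(\alpha_jc_j-\beta_jh)$. The result $\T_r$ has one vertex and $3+2+4+(r-2)=r+7$ tetrahedra. Any two of the three solid tori meet only in $h$.

The triangle $\Delta$ with its corners identified, together with a disk on each side, is a 2-sphere. So the underlying space of $\T_r$ is obtained from $N=(\text{pair of pants})\times\Sone$ by attaching solid tori $U_j$ with meridians $\alpha_jc_j-\beta_jh$. This is $M_r$, and
\begin{equation}\label{group}
\pi_1(M_r)=\langle c_1,c_2,c_3,h\mid h\text{ central},\ c_1c_2c_3=h,\ c_1^4=h^3,\ c_2^6=c_3^r=h\rangle .
\end{equation}

The base orbifold $S^2(4,6,r)$ is hyperbolic. Hence $M_r$ is irreducible and aspherical, and $h$ has infinite order. Each edge of $\T_r$ is a non-zero power of the core of some $L_{\alpha_j}$, and $h$ is also a power of that core. So every edge is essential. Since $3/4+1/6+1/r\ne1$, the group $H_1(M_r;\Z)$ is finite.

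\subsection{Thurston's equation}

\begin{proposition}\label{nosol}
The triangulation $\T_r$ supports no solution to Thurston's equation.
\end{proposition}

\begin{proof}
Suppose there is a solution. Developing its ideal tetrahedra gives a representation $\rho:\pi_1(M_r)\to PSL(2,\C)$, and a $\rho$-equivariant map from the vertices of the universal cover to $\C P^1$ that separates the two ends of every edge (see \cite{ST} and \cite[\S1]{Lu2}). An edge in the class $g$ lifts to an edge from a vertex $v$ to $gv$. Hence $\rho$ is non-trivial on every edge, and in particular $\rho(h)\ne1$.

We claim that the image of $\rho$ is abelian. It lies in the centralizer of $\rho(h)$, which is abelian unless $\rho(h)$ has order two. In that case we may take $\rho(h)$ diagonal. Its centralizer then consists of the diagonal and the anti-diagonal elements, and the latter have order two. As $\beta_j$ is odd, $\rho(c_j)^{\alpha_j}=\rho(h)\neq1$. As $\alpha_j$ is even, $\rho(c_j)$ cannot have order two, so it is diagonal. This proves the claim.

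In $H_1(M_r;\Z)$, the relations (\ref{group}) give
$$12c_3=12h-12c_1-12c_2=12h-9h-2h=h=rc_3 .$$
So the edge $d_{r-12}$ of $L_r$, which represents $(r-12)c_3$, is null-homologous. Then $\rho$ is trivial on it, a contradiction.
\end{proof}

\subsection{Haken's equation}

\begin{proposition}\label{nocluster}
The triangulation $\T_r$ has no cluster.
\end{proposition}

\begin{proof}
For $q\in\Box$, put $C_q=\sum_e(i(q',e)-i(q'',e))\,e\in\R^E$, with edges regarded as unoriented. By Theorem \ref{haken} and (\ref{NZ}), every solution $y$ to Haken's equation satisfies $\sum_qy(q)C_q=0$. If $y$ is of 2-quad type and $y(q)\ne0$, then $C_q$ is therefore a multiple of $C_s$ for some $s\ne q$. It suffices to find in each tetrahedron a quadrilateral for which this fails.

By (\ref{prism}), the three vectors of $\sigma_j$ are, up to sign,
$$c_j+c_{j+2}-n_j-n_{j+2},\qquad c_j+c_{j+2}-h-c_{j+1},\qquad n_j+n_{j+2}-h-c_{j+1}.$$
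Each involves four distinct edges. By (\ref{lst}), the vectors of the $w$-th tetrahedron of a solid torus are, up to sign,
$$d_w+d_{w+2}-2d_{w+1},\qquad d_w+d_{w+2}-2d_1,\qquad 2d_1-2d_{w+1}.$$
Each involves at most three edges.

The first vector of $\sigma_j$ is non-zero, and no other quadrilateral gives a vector with the same support. The vector $d_w+d_{w+2}-2d_{w+1}$ involves three edges. A vector proportional to it must thus come from the same solid torus, involve three edges, and have its coefficient of largest absolute value at $d_{w+1}$. No other quadrilateral gives such a vector.
\end{proof}

\subsection{Minimality}

For a closed surface $S$, let $\chi_-(S)$ be the sum of $\max\{0,-\chi\}$ over its components. For $\varphi\in H^1(M;\Z_2)$, the \emph{$\Z_2$-Thurston norm} $\|\varphi\|$ is the least value of $\chi_-$ on embedded surfaces dual to $\varphi$. We use three published results.

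\begin{theorem}[Jaco--Rubinstein--Spreer--Tillmann {\cite[Corollary 4]{JRST}}]\label{bound}
Let $M$ be a closed, connected, orientable, irreducible 3-manifold such that $H^1(M;\Z_2)$ has rank two. If $M$ is not a generalized quaternionic space (a spherical space form with generalized quaternion fundamental group), then every triangulation of $M$ has at least $3+\sum_{\varphi\ne0}\|\varphi\|$ tetrahedra.
\end{theorem}

\begin{theorem}[Bredon--Wood \cite{BW}]\label{BW}
If $\alpha>0$ is even, every closed connected non-orientable surface embedded in $L(\alpha,1)$ has $\chi\le2-\alpha/2$.
\end{theorem}

The third result holds for orientable Seifert fibered spaces with orientable base. We state it for $M_r=N\cup U_1\cup U_2\cup U_3$. The statement includes the fact that a connected incompressible one-sided surface in a solid torus has connected boundary \cite{Ru}. See also \cite{Du}.

\begin{theorem}[Frohman {\cite[Theorem 2.5]{Fr}}]\label{Fr}
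A closed, connected, geometrically incompressible, non-orientable surface in $M_r$ is isotopic to a surface $S$ of one of the following types.

(i) $S\cap N$ is a union of fibers, and each $S\cap U_j$ is empty or a connected non-orientable surface with one boundary curve.

(ii) $S\cap N$ is transverse to the fibers, and each $S\cap U_j$ is a family of meridian disks or a connected non-orientable surface with one boundary curve.
\end{theorem}

\begin{lemma}\label{solid}
Let $F\subset U_j$ be a connected, properly embedded, non-orientable surface whose boundary is one essential curve of class $mc_j-ah$ on $\partial U_j$, with $m\ge0$ even. Then $\chi(F)\le1+(m-\alpha_j)/2$.
\end{lemma}

\begin{proof}
We use induction on $m$. If $m=0$, attach to $U_j$ a solid torus with meridian $h$. Since $\beta_j\equiv\pm1$ mod $\alpha_j$, the result is homeomorphic to $L(\alpha_j,1)$. Cap off $F$ by a disk and apply Theorem \ref{BW}.

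If $m\ge2$, write the primitive class $mc_j-ah$ as $u+v$, where $u,v$ is a basis of $H_1(\partial U_j)$ and both have positive $c_j$-coefficient. The curves $u+v$ and $u-v$ are the two resolutions of the single crossing of $u$ and $v$. So adding one band to $F$ in a collar of $\partial U_j$ gives a surface with boundary $u-v$ and Euler characteristic $\chi(F)-1$. The $c_j$-coefficient of $u-v$ is even and has absolute value at most $m-2$. The induction hypothesis gives $\chi(F)-1\le(m-\alpha_j)/2$.
\end{proof}

By (\ref{group}), $H^1(M_r;\Z_2)$ has rank two and all its elements vanish on $h$. Its non-zero elements are $\varphi_1,\varphi_2,\varphi_3$, where $\varphi_i(c_i)=0$ and $\varphi_i(c_j)=1$ for $j\neq i$.

\begin{proposition}\label{norms}
We have $\|\varphi_1\|\ge r/2+1$, $\|\varphi_2\|\ge r/2$ and $\|\varphi_3\|\ge3$.
\end{proposition}

\begin{proof}
Let $\nu(\varphi_i)$ be the stated lower bound, and put $\nu(0)=0$. We show that $\chi_-(S)\ge\nu(\varphi)$ for every surface $S$ dual to $\varphi$.

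The function $\nu$ is subadditive, so it suffices to treat connected $S$ with $\varphi=\varphi_i\ne0$. A compression preserves the dual class, does not increase $\chi_-$, and produces components with smaller first Betti number mod 2. By induction we may assume that $S$ is incompressible. It is non-separating and $H_1(M_r;\Z)$ is finite, so it is non-orientable. Thus Theorem \ref{Fr} applies.

In case (i), $S\cap N$ is a single annulus joining two different tori $\partial U_j$ and $\partial U_l$. Then $\{i,j,l\}=\{1,2,3\}$. Lemma \ref{solid} with $m=0$ gives
$$-\chi(S)\ge(\alpha_j+\alpha_l)/2-2=\nu(\varphi_i).$$

In case (ii), $S\cap N$ covers the pair of pants with some degree $m>0$, which is even because $\varphi_i(h)=0$. Put $\chi_j=\chi(S\cap U_j)$, so that
$$-\chi(S)=m-\chi_1-\chi_2-\chi_3.$$
If $S\cap U_j$ consists of disks, then $\alpha_j$ divides $m$ and $\chi_j=m/\alpha_j$. Otherwise $\chi_j\le0$ and Lemma \ref{solid} applies. In both cases
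\begin{equation}\label{two}
\chi_j\le m/\alpha_j\qquad\text{and}\qquad\chi_j\le1+(m-\alpha_j)/2 .
\end{equation}
The class $\varphi_i$ vanishes on $\partial U_i$, so $S$ meets this torus in an even number of curves. Hence $S\cap U_i$ is an even number of disks, and $2\alpha_i$ divides $m$.

If $i=3$, then $m\ge2r$, and the first inequality in (\ref{two}) gives
$$-\chi(S)\ge m(1-1/4-1/6-1/r)\ge m/2\ge3.$$

For the other cases, use the first inequality for $j=1,2$ and the second for $j=3$:
\begin{equation}\label{est}
-\chi(S)\ge m-\frac m4-\frac m6-1-\frac{m-r}2=\frac r2+\frac m{12}-1 .
\end{equation}
If $i=2$, then $12$ divides $m$, and (\ref{est}) gives $-\chi(S)\ge r/2$.

If $i=1$, then $8$ divides $m$. When $S\cap U_2$ consists of disks, $24$ divides $m$, and (\ref{est}) gives $-\chi(S)\ge r/2+1$. Otherwise $\chi_2\le0$, so the term $m/6$ can be omitted from (\ref{est}). This gives $-\chi(S)\ge r/2+m/4-1\ge r/2+1$.
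\end{proof}

\subsection{A proof of Theorem \ref{examples}}

The group $\pi_1(M_r)$ is infinite, so $M_r$ is not a generalized quaternionic space. By Theorem \ref{bound} and Proposition \ref{norms}, every triangulation of $M_r$ has at least
$$3+(r/2+1)+r/2+3=r+7$$
tetrahedra. So $\T_r$ is minimal, and it is then 0-efficient by \cite[Theorem 6.1]{JR}. Its edges are essential by \S4.1. This proves (a). Part (b) is Proposition \ref{nosol}. Part (c) follows from Proposition \ref{nocluster}, since a non-smooth maximum would give a cluster by Theorem \ref{main}(b). \qed

\section{Some questions}

Theorem \ref{examples} disproves Luo's two conjectures for infinitely many manifolds, but it does not settle two restricted forms of them.

First, we have not classified the minimal triangulations of $M_r$. Does every closed irreducible orientable 3-manifold have \emph{some} minimal triangulation with a solution to Thurston's equation or a cluster? The answer is negative if $\T_r$ is the only minimal triangulation of $M_r$ for some $r$.

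Second, our examples are Seifert fibered, and the proof of Proposition \ref{nosol} uses the center of the fundamental group. A one-vertex triangulation of a closed hyperbolic 3-manifold supports a solution to Thurston's equation if and only if all its edges are essential \cite{LTY,ST}. We do not know whether every minimal triangulation of such a manifold has this property.

\end{document}
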